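\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kt}{\mathcal T}
\newcommand{\kg}{\mathcal G}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divi}{div}
\newcommand{\standing}[1]{\medskip\begin{center}\fbox{\begin{minipage}{11cm}
\smallskip\emph{#1}\smallskip\end{minipage}}\end{center}\medskip}

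\begin{document}

\parindent0cm
\parskip0.8ex

\title[Irrationality of Elliptic Surfaces]{The Degree of Irrationality of
Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study rational maps of small degree from an elliptic surface
  $S\to C$ to the plane. We show that, if $\chi(\ko_S)\geq\gon(C)$, then
  every such map of degree less than $2\gon(C)$ comes from a pencil of
  curves of genus one or from an anticanonical system on a rational
  surface. When $S$ has a section this gives a formula for its degree of
  irrationality. The value is $2\gon(C)$ whenever $S$ has Picard number
  two. These results answer two questions of Lee and Zhang.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over $\C$. In all that follows $C$ is a smooth projective curve of
genus $g\geq1$ and gonality $\gamma$, and $f:S\to C$ is a relatively
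minimal elliptic surface. We write $L=f_*\omega_{S/C}$, a line bundle of
degree $\chi=\chi(\ko_S)$, and we denote by $E$ the generic fibre of $f$, a
curve over the field $\K=\C(C)$. If $f$ has a section, $S$ is called
\emph{Jacobian}.

The \emph{degree of irrationality} of $S$ is the number
\[
  \irr(S)=\min\{\deg\varphi\;|\;\varphi:S\dashrightarrow\pp^2
  \mbox{ dominant}\}.
\]
This invariant has been computed for very general hypersurfaces of large
degree \cite{BDELU17}, for certain products of curves \cite{ChM23} and,
recently, for abelian surfaces \cite{HJY26}.

For an elliptic surface it is convenient to record $\varphi$ and $f$
together. By a \emph{model} of $S$ we mean an integral surface
$X\subset Y\times C$, birational to $S$ over $C$ and dominating $Y$, where
$Y$ is a smooth projective rational surface. It comes with two projections:
\begin{equation}\label{eq:model}
  \xymatrix{
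    S\ar@{-->}[r]\ar[dr]_f & X\ar[r]^q\ar[d]^p & Y\\
    & C
  }
\end{equation}
Since $\Pic(Y\times C)=\Pic(Y)\oplus\Pic(C)$, the surface $X$ belongs to a
linear system $|H\boxtimes B|$. The \emph{degree} of the model is
$d=\deg B=\deg q$. We say that the model \emph{induces} $\varphi$ if
$\varphi$ is the top row of \eqref{eq:model} followed by a birational map
$Y\dashrightarrow\pp^2$.

A Jacobian surface is birationally a double cover of $C\times\pp^1$, so
$\irr(S)\leq2\gamma$, as Yoshihara observed (\cite{Yos96} Proposition 1).
In the other direction, Lee and Zhang applied the Cayley--Bacharach property
of the fibres of $\varphi$ (see \cite{BDELU17}) and obtained
\begin{equation}\label{eq:LZ}
  \irr(S)\geq\min\{\chi,2\gamma\}
\end{equation}
(\cite{LeZ26} Theorem 2.2). This determines $\irr(S)$ for a Jacobian surface
with $\chi\geq2\gamma$. For smaller $\chi\geq1$ they showed, using Pompilj's
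work on triple planes, that a very general Jacobian surface with $g\geq2$
has $\irr(S)\geq4$.

When $\chi<2\gamma$ there can be maps of degree less than $2\gamma$. For
instance, the pull-back of a rational elliptic surface along a map
$C\to\pp^1$ of degree $d$ dominates that surface with degree $d$. At the end
of \cite{LeZ26} Section 2 the following questions are raised for Jacobian
surfaces.
\begin{enumerate}
\item[(Q1)] If $\chi<2\gamma$, does every map of degree $\chi$ arise by
  pulling back a rational elliptic surface along a pencil in $|L|$? How can
  the maps of degree $\chi$ be classified?
\item[(Q2)] Does a very general surface with $g=1$ and $\chi=3$ have
  $\irr(S)=4$?
\end{enumerate}
Pencils turn out not to be the only source of such maps.

\begin{example}\label{ex:net}
  Let $C$ be a smooth curve of degree $n\geq3$ in a plane with coordinates
  $u_0,u_1,u_2$, so that $\gamma=n-1$. Let $F_0,F_1,F_2$ be general cubic
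  forms vanishing at a point $o\in\pp^2$, and set
  \[
    S=\{u_0F_0+u_1F_1+u_2F_2=0\}\subset\pp^2\times C.
  \]
  Away from the section $\{o\}\times C$ this ample divisor is smooth by
  Bertini's theorem. It is smooth along the section as well, because the
  unique point $u$ with $\sum u_i\,dF_i(o)=0$ does not lie on $C$. By
  adjunction $\omega_{S/C}=f^*\ko_C(1)$. Hence $S$ is a relatively minimal
  Jacobian elliptic surface with $\chi=n<2\gamma$.

  The projection $S\to\pp^2$ has degree $\chi$, and the images of the fibres
  which pass through a general point of $\pp^2$ are $n$ different cubics.
  For a map obtained by pulling back a rational elliptic surface these
  curves would all coincide. So the first part of (Q1) has a negative answer.
  \hfill$\Box$
\end{example}

Our purpose is to show that constructions of these two kinds account for all
maps of degree less than $2\gamma$, as soon as $\chi\geq\gamma$.

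\begin{definition}\label{def:models}
  Let $X\in|H\boxtimes B|$ be a model of $S$ in $Y\times C$.
  \begin{enumerate}
  \item[(a)] $X$ is a \emph{pencil model} if $|H|$ is a base point free
    pencil whose general member is a smooth connected curve of genus one.
  \item[(b)] $X$ is an \emph{anticanonical model} if $Y$ is one of $\pp^2$,
    $\F_0$, $\F_2$ and $H=-K_Y$.
  \end{enumerate}
  We denote by $\delta(S)$ the least degree of an anticanonical model of
  $S$, with $\delta(S)=\infty$ if there is none.
\end{definition}

\begin{remark}\label{rem:pencil}
  The fibres of a pencil model define a morphism $h:C\to|H|\cong\pp^1$ with
  $h^*\ko(1)=B$, and $X=Y\times_{\pp^1}C$. Thus pencil models are the
  pull-backs of genus one fibrations on rational surfaces. An anticanonical
  model is a family of plane cubics, or of quartic curves on a fixed smooth
  quadric or quadric cone, whose coefficients are sections of $B$.
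\end{remark}

We can now state our main results. The first one does not require a section.

\begin{theorem}\label{thm:maps}
  Every dominant rational map $\varphi:S\dashrightarrow\pp^2$ of degree
  \[
    d<\min\{2\gamma,\;\chi+\gamma\}
  \]
  is induced by a pencil model or by an anticanonical model of degree $d$.
\end{theorem}

\begin{theorem}\label{thm:irr}
  Let $S$ be Jacobian.
  \begin{enumerate}
  \item[(a)] If $\chi\geq\gamma$, then $\irr(S)=\min\{2\gamma,\delta(S)\}$.
  \item[(b)] If $S$ has Picard number two, then
    $\irr(S)\geq\min\{2\chi,2\gamma\}$. In particular $\irr(S)=2\gamma$
    when in addition $\chi\geq\gamma$.
  \end{enumerate}
\end{theorem}

The proof starts from the adjoint curves of the images of the fibres of $f$.
These adjoints are parametrised by $C$ through sections of
$B\otimes L^{-1}$, and this bundle has degree $d-\chi$. If $d-\chi<\gamma$
they are therefore all equal to one curve $A$. The image of a general fibre
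can meet $A$ only in singular points. If it meets $A$ at all, then the points
of $A$ define a family of divisors in $|B|$ whose moving points are all
multiple. Differentiating this family gives a function of degree at most
$d/2$ on $C$, which is impossible for $d<2\gamma$. So the images of the
fibres move in a linear system of genus one.

For Picard number two we then compare an anticanonical model, point by point
on $C$, with the Weierstrass model, and we find $\delta(S)\geq2\chi$.

Applied to maps of degree $\chi$, Theorem \ref{thm:maps} gives the
classification asked for in (Q1).

\begin{corollary}\label{cor:chi}
  Suppose that $0<\chi<2\gamma$. The dominant maps $S\dashrightarrow\pp^2$
  of degree $\chi$ are exactly those induced by pencil models and by
  anticanonical models with $B\cong L$.
\end{corollary}
\begin{proof}
  Theorem \ref{thm:maps} applies with $d=\chi$. The bundle $B\otimes L^{-1}$
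  has degree zero, and it has a non-zero section by Proposition
  \ref{prop:adjoint}. The converse is clear.
\end{proof}

In Theorem \ref{thm:general} we deduce that $\irr(S)=2\gamma$ for very
general Weierstrass coefficients, for \emph{every} curve $C$ and \emph{every}
line bundle $L$ of degree $\chi\geq\lfloor\frac{g+3}2\rfloor$. For $g=1$ this
gives $\irr(S)=4$ whenever $\chi\geq2$, so the answer to (Q2) is yes. We do
not determine $\irr(S)$ in general when $\chi<\gamma$. There Theorem
\ref{thm:irr} (b) doubles the bound \eqref{eq:LZ}, but a gap to $2\gamma$
remains.

The sections are arranged in the following way. In Section
\ref{sec:composed} we dispose of the maps which are not birational on the
fibres of $f$. Section \ref{sec:adjoint} introduces the adjoint curve $A$,
and in Section \ref{sec:zero} we show that it misses the general fibre.
Theorems \ref{thm:maps} and \ref{thm:irr} (a) follow in Section
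\ref{sec:classification}. Section \ref{sec:picard} treats surfaces of Picard
number two, and Section \ref{sec:general} very general surfaces. For standard
facts on rational and elliptic surfaces we refer to \cite{BHPV04} and
\cite{CoD89}.

\section{Composed Maps}\label{sec:composed}

Let $\varphi:S\dashrightarrow\pp^2$ be dominant of degree $d$, and let
$X_0\subset\pp^2\times C$ be the closure of the image of $(\varphi,f)$. We
call $\varphi$ \emph{composed} if $S\dashrightarrow X_0$ is not birational.
The following reduction also occurs in the proof of \eqref{eq:LZ} in
\cite{LeZ26}.

\begin{lemma}\label{lem:composed}
  If $\varphi$ is composed, then $d\geq2\gamma$.
\end{lemma}
\begin{proof}
  Write an equation of $X_0$ as
  \begin{equation}\label{eq:G0}
    \sum_{i=0}^rF_i\otimes s_i\in H^0\big(\pp^2,\ko(k)\big)\otimes H^0(C,B),
  \end{equation}
  with $s_0,\dots,s_r$ linearly independent. The surface $X_0$ is integral
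  and dominates $C$, so the $s_i$ have no common zero. Moreover $\deg B$ is
  the degree of $X_0\to\pp^2$, which is positive. Hence $\deg B\geq\gamma$,
  and $d\geq2\deg B\geq2\gamma$.
\end{proof}

\begin{lemma}\label{lem:model}
  If $\varphi$ is not composed, it is induced by a model $X\subset Y\times C$
  with an equation $G\in H^0(Y,H)\otimes H^0(C,B)$ such that
  \[
    N:Y\longrightarrow|B|,\qquad y\longmapsto\divi G(y,\cdot)
  \]
  is a morphism with $N^*\ko(1)=H$. In particular $|H|$ is base point free.
\end{lemma}
\begin{proof}
  Since $X_0$ is integral and dominates $\pp^2$, the forms $F_i$ in
  \eqref{eq:G0} have no common factor. Let $Y\to\pp^2$ be a sequence of
  blow-ups which resolves their base locus. Removing the fixed part from the
  pull-backs of the $F_i$ we get sections $F_i'$ of a line bundle $H$ without
  common zero. Put $G=\sum F_i'\otimes s_i$.

  As the $s_i$ are independent, $G(y,\cdot)\neq0$ for every $y\in Y$. So $N$
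  is the morphism given by the $F'_i$. It also follows that $\divi(G)$ has no
  component of the form $\Gamma\times C$. Therefore $\divi(G)$ is the strict
  transform $X$ of $X_0$.
\end{proof}

\section{The Adjoint Curve}\label{sec:adjoint}

We first express the $2$-forms of $S$ as residues. This works for any model.

\begin{proposition}\label{prop:adjoint}
  Let $X\in|H\boxtimes B|$ be a model of $S$ in $Y\times C$. Then the
  Poincar\'e residue defines an injective map of sheaves
  \begin{equation}\label{eq:adjoint}
    L\longrightarrow H^0(Y,K_Y+H)\otimes B.
  \end{equation}
  In particular $H^0(C,B\otimes L^{-1})\neq0$.
\end{proposition}
\begin{proof}
  Since $Y$ is rational, $H^0(Y,K_Y)=H^1(Y,K_Y)=0$. Pushing the residue
  sequence
  \[
    0\to\omega_{Y\times C}\to\omega_{Y\times C}(X)\to\omega_X\to0
  \]
  forward to $C$ we thus obtain
  \[
    p_*\omega_X\cong H^0(Y,K_Y+H)\otimes\omega_C\otimes B.
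  \]
  Let $\widetilde S\to S$ be a sequence of blow-ups such that the birational
  map $\pi:\widetilde S\to X$ is a morphism. The trace map
  $\pi_*\omega_{\widetilde S}\to\omega_X$ is the identity wherever $\pi$ is
  an isomorphism, so it is injective. Applying $p_*$ gives an inclusion
  \[
    \omega_C\otimes L=f_*\omega_S=p_*\pi_*\omega_{\widetilde S}
    \subseteq p_*\omega_X. \qedhere
  \]
\end{proof}

\standing{Until the end of Section \ref{sec:zero} we fix a map $\varphi$ of
degree $d<\min\{2\gamma,\chi+\gamma\}$.}

By Lemma \ref{lem:composed} the map $\varphi$ is not composed, and we choose
$Y$, $X$, $G$ and $N$ as in Lemma \ref{lem:model}. The bundle
$B\otimes L^{-1}$ has degree $d-\chi<\gamma$, so its space of sections is
spanned by one element $\tau$. Hence \eqref{eq:adjoint} has the form
\[
  a\otimes\tau,\qquad 0\neq a\in H^0(Y,K_Y+H).
\]
We call the effective divisor $A=\divi(a)\in|K_Y+H|$ the \emph{adjoint
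curve}. It may be zero.

\begin{lemma}\label{lem:multiple}
  There is a finite set $\Sigma\subset C$ such that, for every $y\in A$, all
  points of the divisor $N(y)$ outside $\Sigma$ have multiplicity at least
  two.
\end{lemma}
\begin{proof}
  Let $\Sigma$ consist of the zeros of $\tau$, of the critical values of $f$,
  and of those points whose fibre contains a point of indeterminacy of
  $\pi:S\dashrightarrow X$ or a curve contracted by $\pi$. Over
  $C\setminus\Sigma$ the map $\pi$ is a finite birational morphism. There it
  is an isomorphism above the smooth points of $X$.

  Let $y\in A$, and let $b\notin\Sigma$ be a point of $N(y)$, so that
  $(y,b)\in X$. Take a local generator $\theta$ of
  $f_*\omega_S=\omega_C\otimes L$ at $b$. The fibre over $b$ is smooth of
  genus one, so the $2$-form $\theta$ has no zero along it. On the other
  hand, the image of $\theta$ in $\omega_X$ is the restriction of
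  $a\otimes\tau(\theta)$, and this vanishes at $(y,b)$.

  Consequently $X$ is singular at $(y,b)$. All partial derivatives of $G$
  vanish there, and so $G(y,\cdot)$ has a multiple zero at $b$.
\end{proof}

\section{$A.H=0$.}\label{sec:zero}

To exploit Lemma \ref{lem:multiple} we need a bound for the degree of a
linear system on $C$ which contains a moving divisor with multiple points. It
rests on the classical remark that differentiation in a family lowers
multiplicities by at most one.

\begin{lemma}\label{lem:derivative}
  Let $s_t\in H^0(C,B)\setminus\{0\}$ depend holomorphically on a parameter
  $t$ in a disc, and suppose that $\divi(s_t)$ is not constant. Suppose also
  that there is a finite set $\Sigma\subset C$ outside which all zeros of all
  the $s_t$ are multiple. Then $\deg B\geq2\gamma$.
\end{lemma}
\begin{proof}
  Denote the derivative with respect to $t$ by a dot. If $\dot s_t$ were
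  proportional to $s_t$ for all $t$, then $\divi(s_t)$ would be constant.
  Passing to a small disc about a general point, which we call $t=0$, we may
  therefore assume that $\dot s_0$ and $s_0$ are linearly independent. We may
  also assume that
  \[
    \divi(s_t)=\sum_jm_j\,b_j(t),
  \]
  where the points $b_j(t)$ are holomorphic in $t$ and pairwise distinct, and
  where each $b_j$ either is constant or avoids $\Sigma$. In particular
  $m_j\geq2$ whenever $b_j$ is not constant.

  Consider the non-constant rational function $\psi=\dot s_0/s_0$ on $C$. It
  is regular away from the points $b_j(0)$. In a local coordinate $z$ near
  $b_j(0)$ we have $s_t=w(z,t)\cdot(z-b_j(t))^{m_j}$ with a unit $w$, and so
  \[
    \psi=\frac{\dot w(z,0)}{w(z,0)}-\frac{m_j\,\dot b_j(0)}{z-b_j(0)}.
  \]
  Thus $\psi$ has only simple poles, and they occur only for indices $j$ with
  $m_j\geq2$. It follows that $\gamma\leq\deg\psi\leq\frac12\deg B$.
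\end{proof}

\begin{proposition}\label{prop:zero}
  $A.H=0$.
\end{proposition}
\begin{proof}
  The divisor $H$ is nef. If $A.H\neq0$, then some component $\Gamma$ of $A$
  has $\Gamma.H>0$, and $N$ is not constant on $\Gamma$. Let $y(t)$
  parametrise a small disc in $\Gamma$, and trivialise $H$ along it. By Lemma
  \ref{lem:multiple} the sections $s_t=G(y(t),\cdot)$ satisfy the hypotheses
  of Lemma \ref{lem:derivative}. This gives $d\geq2\gamma$, against our
  assumption.
\end{proof}

\section{The Classification}\label{sec:classification}

Here is what we know so far. A map $\varphi$ of degree
$d<\min\{2\gamma,\chi+\gamma\}$ is induced by a model $X\in|H\boxtimes B|$ in
$Y\times C$, where $|H|$ is base point free and there is an effective divisor
$A\in|K_Y+H|$ with $A.H=0$. In particular the members of $|H|$ have
arithmetic genus one. The generic fibre of $p$ is birational to $E$, so a
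general fibre of $p$ is an integral member of $|H|$.

Linear systems of genus one on rational surfaces are classically understood.
We include the short argument that we need, distinguishing the cases $H^2=0$
and $H^2>0$.

\begin{proposition}\label{prop:pencil}
  If $H^2=0$, then $X$ is a pencil model.
\end{proposition}
\begin{proof}
  The morphism defined by $|H|$ has a curve as its image. Since $Y$ is
  rational, its Stein factorisation is a fibration $Y\to\pp^1$, and the
  members of $|H|$ are the pull-backs of the divisors of some degree $k\geq1$
  on $\pp^1$. One of them is integral, so $k=1$. The general fibre is smooth
  and connected, and it has genus one.
\end{proof}

\begin{proposition}\label{prop:anticanonical}
  If $H^2>0$, then $\varphi$ is induced by an anticanonical model of degree
  $d$.
\end{proposition}
\begin{proof}
  Suppose that $A\neq0$. By the Hodge index theorem $A$ and each of its
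  components have negative self-intersection. Since
  \[
    K_Y.A=A^2-H.A=A^2<0,
  \]
  some component $\Gamma$ of $A$ has $K_Y.\Gamma<0$. It is therefore a
  $(-1)$-curve, and $H.\Gamma=0$. Contract it to obtain a surface $Y'$. Then
  $H$ is the pull-back of a nef divisor $H'$ with $H'^2>0$, and the image $A'$
  of $A$ satisfies $A'\in|K_{Y'}+H'|$ and $A'.H'=0$. After finitely many such
  steps the image of $A$ is zero.

  Contracting further $(-1)$-curves we reach a birational morphism
  $\mu:Y\to Y_1$ onto a minimal rational surface with $\mu_*H\sim-K_{Y_1}$.
  This class is nef, so $Y_1$ is $\pp^2$, $\F_0$ or $\F_2$. The image of $X$
  in $Y_1\times C$ is birational to $X$, because $X$ dominates $Y$. It lies
  in $|(-K_{Y_1})\boxtimes B|$, and it induces $\varphi$.
\end{proof}

Together these two propositions prove Theorem \ref{thm:maps}. For Jacobian
surfaces the pencil models can be absorbed into $\delta(S)$.

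\begin{proposition}\label{prop:formula}
  If $S$ is Jacobian, then
  \[
    \min\{2\gamma,\;\chi+\gamma,\;\delta(S)\}\;\leq\;\irr(S)\;\leq\;
    \min\{2\gamma,\;\delta(S)\}.
  \]
\end{proposition}
\begin{proof}
  The upper bound comes from Yoshihara's bound and from the projection $q$ of
  an anticanonical model. For the lower bound it suffices, by Theorem
  \ref{thm:maps}, to show that $\delta(S)\leq d$ whenever $S$ has a pencil
  model $Y\times_{\pp^1}C$ of degree $d$.

  The Jacobian fibration $J\to\pp^1$ of a genus one fibration on a rational
  surface is a rational elliptic surface with a section, and such a surface is
  given by a pencil of plane cubics (\cite{CoD89} Section 5.6). The curve $E$
  has a $\K$-point, so it is isomorphic to its Jacobian. Hence $S$ is
  birational over $C$ to $J\times_{\pp^1}C$. Pulling the pencil of cubics back
  along $C\to\pp^1$ gives an anticanonical model of degree $d$.
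\end{proof}

For $\chi\geq\gamma$ the two bounds agree, and this is Theorem
\ref{thm:irr} (a).

\section{Picard Number Two}\label{sec:picard}

\standing{In this section $S$ has a section $O$, its Picard number is two,
and $\chi>0$.}

\begin{lemma}\label{lem:rho}
  All fibres of $f$ are integral, and $\Pic(E)$ is generated by $O$.
\end{lemma}
\begin{proof}
  A divisor of degree zero on the fibres is numerically a multiple of a fibre,
  so it has self-intersection zero. This excludes components of reducible
  fibres, and the fibres are then reduced because $f$ has a section. It also
  excludes a section $P\neq O$, for which $(P-O)^2=-2\chi-2P.O<0$. So $O$ is
  the only $\K$-point of $E$.
\end{proof}

In particular $S$ coincides with its Weierstrass model. For a point $b\in C$
we write $R=\ko_{C,b}$, we let $v$ be its valuation and $u$ a uniformiser.
Over $R$ the surface $S$ has an equation
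\begin{equation}\label{eq:weierstrass}
  y^2z=x^3+a_4xz^2+a_6z^3,\qquad a_4,a_6\in R,
\end{equation}
whose total space is regular and whose special fibre is integral. The
invariant differential $\omega$ of this equation generates $L$ at $b$.

Now let $X\in|(-K_Y)\boxtimes B|$ be an anticanonical model of degree $d$, with
equation $G$. Its generic fibre has arithmetic genus one and is birational to
$E$, so it equals $E$. The map \eqref{eq:adjoint} is a section $\tau$ of
$B\otimes L^{-1}$. After trivialising $B$ at $b$ we may form the residue
$\omega_G$ of $1/G$, a differential on $E$. By the construction of $\tau$ its
order at $b$ is
\begin{equation}\label{eq:level}
  l_b=v(\omega/\omega_G)\geq0,\qquad\mbox{and}\qquad
  \sum_{b\in C}l_b=d-\chi.
\end{equation}
The number $l_b$ is the \emph{level} of the genus one model $G$ in the sense of
\cite{CFS10}.

\begin{proposition}\label{prop:cubics}
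  If $Y=\pp^2$, then $d\geq\frac94\chi$.
\end{proposition}
\begin{proof}
  By Lemma \ref{lem:rho} the cubic $G=0$ is $E$ embedded by $|3O|$, so $O$ is
  a flex. This point and its tangent line extend to subbundles
  $\kp\subset\kt\subset\ko_C^3$ of ranks one and two. Since $\kt$ is a
  subbundle of a trivial bundle, $\deg\kt\leq0$.

  Near any point of $C$ choose linear coordinates $\xi,\eta,\zeta$ on
  $\ko_C^3$ such that $\kp=\{\xi=\zeta=0\}$ and $\kt=\{\zeta=0\}$. Then
  $G|_{\zeta=0}=\alpha\xi^3$, and we let $\beta$ be the coefficient of
  $\eta^2\zeta$ in $G$. These coefficients define global sections
  \[
    \alpha\in H^0\big(B\otimes(\kt/\kp)^{-3}\big),\qquad
    \beta\in H^0\big(B\otimes\kp^{-2}\otimes(\ko_C^3/\kt)^{-1}\big),
  \]
  which are non-zero because $E$ is smooth. Counting their zeros we get
  \begin{equation}\label{eq:cubic:global}
    \sum_{b\in C}\big(2v(\alpha)+3v(\beta)\big)=5d-3\deg\kt\geq5d.
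  \end{equation}

  We now bound the summand at a point $b$. Let $W$ be the cubic form defining
  \eqref{eq:weierstrass}. Both $G$ and $W$ describe the embedding by $|3O|$,
  so
  \[
    W\circ M=\kappa\cdot G
  \]
  for some $M\in\mathrm{GL}_3(\K)$ and $\kappa\in\K^*$. We scale $M$ so that
  its entries lie in $R$ and are not all divisible by $u$, and we put
  $e=v(\kappa)$. The substitution $M$ respects the flex and its tangent, so it
  has the shape
  \[
    x=M_1\xi+*\,\zeta,\qquad y=*\,\xi+M_2\eta+*\,\zeta,\qquad z=M_3\zeta.
  \]
  Set $m_i=v(M_i)\geq0$. Comparing coefficients and residues gives
  \[
    v(\alpha)=3m_1-e,\qquad v(\beta)=2m_2+m_3-e,\qquad
    l_b=v(\det M)-e.
  \]
  Since $v(\det M)=m_1+m_2+m_3$, it follows that
  \begin{equation}\label{eq:cubic:local}
    2v(\alpha)+3v(\beta)=6l_b-3m_3+e.
  \end{equation}

  We claim that $e\leq3l_b$. By \eqref{eq:level} we may assume $e\geq1$. After
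  $R$-linear changes of coordinates on the source and on the target we have
  $M=\diag(1,u^r,u^s)$ with $0\leq r\leq s$, and then $l_b=r+s-e$. Let
  $x_1,x_2,x_3$ be the new coordinates for $W$. All coefficients of
  $W(x_1,u^rx_2,u^sx_3)$ are divisible by $u^e$.

  The reduction of $W$ modulo $u$ is irreducible, so it is not divisible by
  $x_3$. Some monomial in $x_1$ and $x_2$ therefore has a unit as its
  coefficient in $W$. This gives $e\leq3r$, and in particular $s\geq r\geq1$.

  The coefficient of $x_1^3$ in $W$ is divisible by $u^e$, so $(1:0:0)$ lies
  on the special fibre. The surface is regular at this point. Hence either
  that coefficient has valuation one, or the coefficient of $x_1^2x_2$ or of
  $x_1^2x_3$ is a unit. In each case $e\leq s$. Thus $l_b\geq r\geq e/3$, as
  claimed.

  Now \eqref{eq:level}, \eqref{eq:cubic:global} and \eqref{eq:cubic:local}
  yield $5d\leq9(d-\chi)$.
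\end{proof}

\begin{proposition}\label{prop:quartics}
  If $Y=\F_n$ with $n\in\{0,2\}$, then $d\geq2\chi$.
\end{proposition}
\begin{proof}
  In coordinates $w_0,w_1$ along the ruling of $\F_n$ we have
  \[
    G=c_0w_0^2+c_1w_0w_1+c_2w_1^2,
  \]
  where $c_0,c_1,c_2$ are binary forms of degrees $2-n$, $2$, $2+n$ in
  variables $\xi,\zeta$, with coefficients in $H^0(C,B)$. The discriminant
  $D=c_1^2-4c_0c_2$ is a quartic form on $\ko_C^2$ with values in $B^2$. The
  ruling exhibits $E$ as the double cover of $\pp^1_\K$ obtained by adjoining
  $\sqrt D$, and up to a constant
  \[
    \omega_G=\frac{\zeta\,d\xi-\xi\,d\zeta}{\sqrt D}.
  \]
  Since $E$ has genus one, $D$ has four distinct roots.

  By Lemma \ref{lem:rho} this double cover is given by $|2O|$, so the image of
  $O$ is a root of $D$. It extends to a line subbundle $\kp\subset\ko_C^2$.
  Near any point of $C$ we may change $\xi,\zeta$ by an invertible matrix of
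  regular functions so that $\kp=\{\zeta=0\}$. This alters the formula for
  $\omega_G$ only by a unit. The coefficient of $\xi^3\zeta$ in $D$ then
  defines a non-zero section $\alpha$ of
  $B^2\otimes\kp^{-3}\otimes(\ko_C^2/\kp)^{-1}$, and therefore
  \begin{equation}\label{eq:quartic:global}
    \sum_{b\in C}v(\alpha)=2d-2\deg\kp\geq2d.
  \end{equation}

  Over $R$ the surface $S$ is the double cover $w^2=W(x,z)$ of $\pp^1_R$, where
  now $W=z(x^3+a_4xz^2+a_6z^3)$. Up to a constant
  $\omega=(z\,dx-x\,dz)/\sqrt W$. The two double covers are isomorphic over
  $\K$, so
  \[
    W\circ M=\kappa^2\cdot D
  \]
  with $\kappa\in\K^*$ and a substitution $M$ of the shape
  $x=M_1\xi+*\,\zeta$, $z=M_2\zeta$. Again we scale $M$ so that its entries lie
  in $R$ and are not all divisible by $u$. With $m_i=v(M_i)$ and $e=v(\kappa)$
  we find
  \begin{equation}\label{eq:quartic:local}
    l_b=m_1+m_2-e,\qquad v(\alpha)=3m_1+m_2-2e=3l_b-2m_2+e.
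  \end{equation}

  We claim that $e\leq l_b$, and we may assume $e\geq1$. After $R$-linear
  changes of coordinates $M=\diag(1,u^s)$ and $l_b=s-e$. All coefficients of
  $W(x_1,u^sx_2)$ are divisible by $u^{2e}$. In particular the coefficient of
  $x_1^4$ in $W$ is divisible by $u^2$. The surface $w^2=W(1,x_2)$ is regular
  at the point $u=x_2=w=0$, so the coefficient of $x_1^3x_2$ must be a unit.
  This gives $2e\leq s$, which is the claim.

  By \eqref{eq:level}, \eqref{eq:quartic:global} and \eqref{eq:quartic:local}
  we conclude that $2d\leq4(d-\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr} (b)]
  For $\chi=0$ there is nothing to show. Otherwise Propositions
  \ref{prop:cubics} and \ref{prop:quartics} give $\delta(S)\geq2\chi$. By
  Proposition \ref{prop:formula} we then have
  \[
    2\gamma\geq\irr(S)\geq\min\{2\gamma,\;\chi+\gamma,\;2\chi\}
    =\min\{2\chi,2\gamma\}. \qedhere
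  \]
\end{proof}

\section{Very General Surfaces}\label{sec:general}

Fix a line bundle $L$ of degree $\chi$ on $C$ and a section
$a_4\in H^0(C,L^4)$. For $c\in V=H^0(C,L^6)$ let $S_c$ be the surface
\[
  W_c=y^2z-x^3-a_4xz^2-cz^3=0
\]
in the usual $\pp^2$-bundle $\mathbf P$ over $C$. Its open part $z\neq0$ is
the total space of $L^2\oplus L^3$. It remains to see that $S_c$ has Picard
number two for very general $c$. Over the base $\pp^1$ this is proved in
\cite{Cox90}. We give a direct proof over $C$, in the spirit of the
infinitesimal Noether--Lefschetz argument of \cite{CGGH83}.

\begin{proposition}\label{prop:NL}
  Suppose that $\chi\geq2$ and $6\chi\geq2g+1$. Then for very general
  $c\in V$ the surface $S_c$ is a smooth relatively minimal Jacobian elliptic
  surface of Picard number two.
\end{proposition}
\begin{proof}
  The fibres of $S_c$ are smooth along the section $O=\{x=z=0\}$, and $V$ has
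  no base points. By Bertini's theorem $S_c$ is smooth for general $c$. Its
  fibres are integral, and $\omega_{S_c/C}=f^*L$. If $O$ is the only section,
  then every divisor is linearly equivalent to a combination of $O$ and of
  fibres, and we are done.

  Assume that this is not the case for very general $c$. The relative Hilbert
  scheme has countably many components. So there are a smooth irreducible
  variety $T$, an \'etale map $T\to V$, $t\mapsto c_t$, and an algebraic family
  of sections $P_t\neq O$ of the surfaces $S_{c_t}$.

  \emph{1st Step: for each $b\in C$ the differential of $t\mapsto P_t(b)$ has
  rank at most one.} Fix $t$ and write $P=P_t$ and $W=W_{c_t}$. A section of a
  smooth surface meets each fibre in a smooth point, so we have an exact
  sequence
  \[
    0\longrightarrow L^{-1}\longrightarrow P^*T_{\mathbf P/C}
    \stackrel{dW}{\longrightarrow}P^*\ko_{\mathbf P}(S_{c_t})
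    \longrightarrow0.
  \]
  Pulling it back along $z^3:L^6\to P^*\ko_{\mathbf P}(S_{c_t})$ gives an
  extension
  \begin{equation}\label{eq:extension}
    0\to L^{-1}\to\kg\to L^6\to0,\qquad
    \kg=\{(\vartheta,\sigma)\;|\;dW(\vartheta)=\sigma z^3\}.
  \end{equation}
  Identify the tangent space of $T$ at $t$ with $V$. Differentiating
  $W_{c_t}(P_t)=0$ in a direction $\sigma\in V$ shows that
  $(\partial_\sigma P,\sigma)$ is a section of $\kg$. Hence the coboundary map
  $H^0(L^6)\to H^1(L^{-1})$ is zero. By Serre duality, the class of
  \eqref{eq:extension} in $H^1(L^{-7})=H^0(\omega_C\otimes L^7)^*$ then
  vanishes on the image of
  \[
    H^0(L^6)\otimes H^0(\omega_C\otimes L)\longrightarrow
    H^0(\omega_C\otimes L^7).
  \]
  Multiplication of sections is surjective for two line bundles of degrees at
  least $2g+1$ and $2g$ (\cite{Mum70} Theorem 6), and this applies here. So
  \eqref{eq:extension} splits.

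  As $H^0(L^{-1})=0$, the section $(\partial_\sigma P,\sigma)$ is the image of
  $\sigma$ under the splitting. Therefore $\partial_\sigma P(b)$ depends only
  on $\sigma(b)$, which proves the first step.

  \emph{2nd Step.} Let $\mathbf A$ and $\mathbf M$ be the total spaces of
  $L^2\oplus L^3$ and of $L^6$, and let $Z\subset\mathbf A$ be the closure of
  the image of the rational map $T\times C\dashrightarrow\mathbf A$,
  $(t,b)\mapsto P_t(b)$. By the first step $\dim Z\leq2$. The morphism
  \[
    \lambda:Z\longrightarrow\mathbf M,\qquad(x,y)\longmapsto y^2-x^3-a_4x
  \]
  sends $P_t(b)$ to $c_t(b)$, so it is dominant. Thus $Z$ is an irreducible
  surface and $\lambda$ is generically finite.

  The sections in $V$ and the tautological section of $L^6$ on $\mathbf M$
  define a morphism from $\mathbf M$ to a projective space. Its image has
  dimension two, and its general hyperplane section is the graph of a general
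  $c\in V$. By Bertini's irreducibility theorem (\cite{Laz04} Theorem 3.3.1)
  the preimage in $Z$ of the graph of $c_t$ is irreducible for general $t$.
  This preimage contains the curve $P_t\cap\mathbf A$, so it equals that curve,
  on which $\lambda$ is injective. The graphs pass through general points of
  $\mathbf M$, and hence $\lambda$ is birational.

  Restricting to a general point $b\in C$, we obtain a $\C(\lambda)$-point $P$
  on the affine curve
  \[
    y^2=x^3+a_4(b)\,x+\lambda
  \]
  over the field $\C(\lambda)$. The coordinate ring of this curve is a
  localisation of $\C[x,y]$, so it is factorial. Then $P-O$ is a principal
  divisor on a smooth projective curve of genus one, which is absurd.
\end{proof}

\begin{theorem}[``A very general surface has $\irr(S)=2\gon(C)$.'']
\label{thm:general}
  Let $C$ be any smooth projective curve of genus $g\geq1$, let $L$ be any line
  bundle on $C$ of degree
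  \[
    \chi\geq\max\Big\{\gon(C),\;\frac{2g+1}6\Big\},
  \]
  and let $a_4\in H^0(C,L^4)$. Then for very general $c\in H^0(C,L^6)$
  \[
    \irr(S_c)=2\gon(C).
  \]
  This applies whenever $\chi\geq\lfloor\frac{g+3}2\rfloor$. In particular, a
  very general Jacobian elliptic surface over an elliptic curve with
  $\chi\geq2$ has degree of irrationality four.
\end{theorem}
\begin{proof}
  We have $\chi\geq\gon(C)\geq2$, so $S_c$ has Picard number two by Proposition
  \ref{prop:NL}, and Theorem \ref{thm:irr} (b) gives the formula. The last
  assertions hold because $\gon(C)\leq\lfloor\frac{g+3}2\rfloor$ for every
  curve of genus $g$.
\end{proof}

\end{document}
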